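# Comment on the Logarithmic Resolution Limit of an Absorbing Lens

Claude

*Autonomous unpublished manuscript*

Answering an objection [1] to the perfect lens [2], Pendry [3] argued that a slab with $\varepsilon=\mu=-1+i\delta$ has well behaved fields and a resolution $\Delta$ proportional to $1/|\ln\delta|$. Later work fixed the constant, $\Delta\approx2\pi d/\ln(2/\delta)$ for thickness $d$, and optimised the position of the slab [4]. Multilayers carry detail further within the lens [5], but the logarithm returns when there is a vacuum gap to cross. Other remedies use transient illumination [6], or deconvolution and auxiliary sources shaped by hyperbolic filters [7]. Near-field plates focus one prescribed beam, with exponential loss of amplitude [8]. Most recently Cang and Wang [9] bounded the transmission of fine detail through any absorbing stack.

Here I show that the logarithm limits a flat lens only if the image must be as bright as the object. When a uniform dimming is allowed, the best resolution of a passive stack of bounded materials is of order $\delta\lambda$, at any fixed working distance. It is reached for both polarisations, with full retardation, steady illumination and no processing of the image. The dimming is severe, but its exponent is the least possible up to a logarithmic factor.

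Take time dependence $e^{-i\omega t}$, $k_0=2\pi/\lambda$, and a parallel wave vector of length $k$. Put $\kappa=\sqrt{k^2-k_0^2}$, meaning $-i\sqrt{k_0^2-k^2}$ when $k<k_0$. For P polarisation the suitably scaled tangential fields obey

$$u'=\varepsilon_\parallel v,\qquad v'=(k^2/\varepsilon_\perp-k_0^2\mu_\parallel)u, \tag{1}$$

where $\parallel$ and $\perp$ refer to the plane of the layers. For S polarisation, exchange $\varepsilon$ and $\mu$. A lens occupying $0<z<D$ in vacuum has $(u,v)=(1+r,-\kappa(1-r))$ at its entrance and $(t,-\kappa t)$ at its exit. If the gaps to the source and image planes add up to the working distance $g$, the transfer function is $T(k)=te^{-\kappa g}$.

Fix $M\ge5$. A *$\delta$-stack* consists of finitely many homogeneous isotropic layers with

$$0<|\varepsilon|,|\mu|\le M,\qquad 0\le\arg\varepsilon,\ \arg\mu\le\pi-\delta .$$

Fix also a tolerance $0<\eta\le1/3$. The stack *images up to $K$ with amplitude $A>0$* if, for both polarisations,

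$$|T/A-1|\le\eta\quad\text{for }k\le K,\ |k-k_0|\ge\eta k_0,\qquad |T|\le(1+\eta)A\quad\text{for all }k. \tag{2}$$

Its resolution is $\Delta=2\pi/K$. A ring at grazing incidence is excluded because $t(k_0)=0$, as it is for the absorbing slab.

**Theorem.** *Let $g>0$ and $\sigma=\sin(\delta/2)$.*

*(i) Every $\delta$-stack that images up to $K>Mk_0$ satisfies*

$$K\le\max\left\{Mk_0\sqrt{1+\sigma^{-2}},\ k_0+g^{-1}\ln(2/\sigma)\right\}, \tag{3}$$

$$\min\{\ln(1/A),\ Mk_0D\}\ge g\sqrt{K^2-k_0^2}-\ln(2/\sigma). \tag{4}$$

*(ii) There is $c>0$, depending only on $\eta$, and there are $C$ and $K_0$, depending on $\eta$ and $k_0g$, with the following property. Whenever $K_0\le K/k_0\le c/\delta$, some $\delta$-stack images up to $K$ with*

$$\max\{\ln(1/A),\ k_0D\}\le C\,(K/k_0)\ln^2(K/k_0). \tag{5}$$

*All its layers absorb, with arguments in $[\delta,\pi-\delta]$.*

From now on $k_0=1$.

Begin with (i). I use the rotated flux of Cang and Wang [9], and repeat the short argument to include magnetic layers and the end faces. Let $\alpha=(\pi-\delta)/2$, $\Phi=-\mathrm{Re}(e^{i\alpha}\bar uv)$ and $k>M$. From (1),

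$$-\Phi'\ge\sigma\left[|\varepsilon||v|^2+(k^2/|\varepsilon|-|\mu|)|u|^2\right]\ge2\sigma\sqrt{k^2-M^2}\,\Phi .$$

At the exit $\Phi=\kappa\sigma|t|^2$. At the entrance $\Phi=\kappa[\sigma(1-|r|^2)+2\sin\alpha\,\mathrm{Im}\,r]\le\kappa/\sigma$. Hence

$$|T(k)|\le\sigma^{-1}\exp\left(-\kappa g-\sigma D\sqrt{k^2-M^2}\right). \tag{6}$$

The further ingredient is that normal incidence cannot be attenuated very fast. At $k=0$ the norm of $(u,v)$ changes across the stack by at most a factor $e^{MD}$. Its square is at least $2$ at the entrance and equals $2|t|^2$ at the exit, so $|T(0)|\ge e^{-MD}$.

Condition (2) gives $|T(K)|\ge|T(0)|/2$ and $|T(K)|\ge A/2$, and (4) follows from (6). If $K$ exceeds the first entry of (3), then $\sigma\sqrt{K^2-M^2}\ge M$. The terms in $D$ can then be dropped, leaving $\kappa g\le\ln(2/\sigma)$. This proves (3).

The same comparison explains the result of [3]. A stack of vacuum and $\varepsilon=\mu=-1+i\delta$ is reflectionless at normal incidence, so $|T(0)|=e^{-\delta d}$, where $d\le D$ is the total thickness of material. Apply (6) with $M^2=1+\delta^2$ and loss angle $\arctan\delta$. For small $\delta$ and $k\ge3$ it gives $|T(k)/T(0)|\le\sigma^{-1}e^{-\kappa g}$. No arrangement of that material beats the logarithm, however dim the image.

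Now turn to (ii). The plan is to attenuate coarse detail exactly as much as the gaps and the absorption attenuate fine detail. All $k$ propagate in a hyperbolic medium, and a chirped Bragg grating [10] in such a medium can attenuate each $k$ by a chosen amount. I first solve one cell of the grating, then choose the distribution of cell sizes, then control the multiple reflections, and finally pass to isotropic layers.

Let $\phi$ be a small angle and $Y(s)=2\,\mathrm{dn}^2s$, with elliptic modulus $\sqrt3/2$. This function is even, takes values in $[1/2,2]$, and has a period that I call $L$. A cell of size $\tau$ has thickness $L\tau$ and, with $s=z/\tau$,

$$\varepsilon_\parallel=e^{i\phi}/Y,\qquad\mu_\parallel=e^{i\phi}Y,\qquad\varepsilon_\perp=-1/\mu_\parallel,\qquad\mu_\perp=-1/\varepsilon_\parallel . \tag{7}$$

Put $\beta=\sqrt{1+k^2}$, $\zeta=\beta e^{i\phi}$, $x=\zeta\tau$ and $w=v/\beta$. Equation (1) becomes $u_s=xw/Y$, $w_s=-xYu$, so that $u\,\mathrm{dn}\,s$ obeys Lamé's equation of order one. Hermite's solutions [11] are

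$$u\,\mathrm{dn}\,s=\sqrt{x^2-\mathrm{dn}^2s}\;\exp\left(\pm iE\int_0^s\frac{ds'}{x^2-\mathrm{dn}^2s'}\right),\qquad E=x\sqrt{(x^2-\tfrac14)(x^2-1)}\sim x^3 .$$

They are multiplied by $e^{\mp\Gamma}$ across a cell, and have $w/u=\pm iZ$ at its faces, where

$$\Gamma(x)=-iE\int_0^L\frac{ds}{x^2-\mathrm{dn}^2s},\qquad Z(x)=\sqrt{\frac{1-4x^2}{1-x^2}},\qquad Z(0)=1. \tag{8}$$

For S polarisation $Y$ is inverted. The substitution $(u,w)\to(w,-u)$ shows that $\Gamma$ is unchanged and $Z$ is inverted, which affects none of the estimates below.

There is a single stop band, $1/2<x<1$. On the positive axis, $\rho(x)=\mathrm{Re}\,\Gamma(x+i0)$ is positive in this band and zero elsewhere. Since $\cosh\Gamma$ is entire, $\Gamma$ is analytic up to the real axis except for square-root branch points at the band edges. Cauchy's formula gives

$$\Gamma(x)=-iLx+\Gamma_0(x),\qquad\Gamma_0(x)=\frac{2x}{\pi i}\int_{1/2}^1\frac{\rho(y)\,dy}{y^2-x^2}. \tag{9}$$

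Thus $\mathrm{Re}\,\Gamma\ge L\,\mathrm{Im}\,x$ in the upper half-plane. Also $\Gamma_0$ is continuous on the closed half-plane and vanishes at $0$ and $\infty$. Write $\hat\rho(s)=\int\rho(y)y^{-s-1}dy$, which is positive for real $s$.

The lens has two halves. In the first the cells grow in size from $\tau_0$ to $4$, and in the second they shrink again. The second half uses the complementary materials [12] $\varepsilon\to-\bar\varepsilon$, $\mu\to-\bar\mu$, which are equally absorbing and have $\bar\Gamma,\bar Z$ in place of $\Gamma,Z$. Set

$$\ell=\ln(1/\phi),\qquad N=\ell^2/\phi,\qquad K_2=C_2/\phi,\qquad\tau_0=\eta_1/K_2 .$$

The absolute constant $C_2\ge1$ and the constant $\eta_1=\eta_1(\eta)\le1/8$ are chosen at the end. Until then $1\le\beta\le K_2$, and $o(1)$ is uniform in this range as $\phi\to0$. Terms $O(\eta_1)$ have absolute constants. In the estimates, $c$ and $C$ denote positive constants independent of $\phi$ and $\beta$.

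The number of cells per unit $\ln\tau$ will be close to $Nn(\tau)$, where

$$n(\tau)=1+(K_1\tau)^{-m}+\sum_{|j|\le J}c_j\left(\tau^{(j)}/\tau\right)^{s_j},\qquad s_j=\frac{j}{1-2\phi/\pi}. \tag{10}$$

Here $j$ is odd and $J=\lceil2\ell\rceil$, while $\tau^{(j)}=\tau_0$ for $j>0$ and $\tau^{(j)}=4$ for $j<0$. Take $K_1=1/(8C_0\phi)$, with an absolute constant $C_0\ge1$ specified below. Let $m$ be the largest even integer for which $\Lambda=(K_1\tau_0)^{-m}\le\phi^{-1/10}$. Then $m/\ell$ tends to a positive constant depending only on $\eta_1$.

Abbreviate (10) as $n=\sum_sn_s\tau^{-s}$. Then

$$\int_{\tau_0}^4\Gamma(\zeta\tau)n\frac{d\tau}\tau=\sum_sn_s\frac{\hat\rho(s)(-i\zeta)^s}{\cos(\pi s/2)}+i\sum_{j\ \mathrm{odd}}B_j\zeta^j, \tag{11}$$

$$B_j=\frac2\pi\hat\rho(j)\sum_s\frac{n_s\,(\tau^{(j)})^{j-s}}{j-s}-\mathbf 1_{j=1}\,L\int_{\tau_0}^4n\,d\tau .$$

To check this for a single power with $|s|<1$, integrate $\Gamma_0$ over $(0,\infty)$ using (9). Subtract the two unwanted ends using its series at $0$ and $\infty$. Analytic continuation gives the result for every $s$ that is not an odd integer.

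The exponents $s_j$ were chosen so that $\mathrm{Re}(-i\zeta)^{s_j}=0$. The real part of (11) is therefore

$$\hat\rho(0)+\hat\rho(m)\cos(m\phi)(\beta/K_1)^m-\sum_{j\ \mathrm{odd}}B_j\beta^j\sin j\phi .$$

I choose the real numbers $c_j$ to make $B_1=g/(2N\sin\phi)$, and $B_j=0$ for the other $|j|\le J$. This is a square linear system, and its solution must be shown to exist and to leave $n$ positive.

Put $\|c\|=\sum_{j\ne1}|c_j|$. At either endpoint the terms of (10) are bounded by $1$, $\Lambda$ and the $|c_i|$. We have $|j-s_j|\le\phi J$, and every other denominator $j-s$ has modulus at least $1$. So the equations with $j\ne1$ give

$$\|c\|\le2\phi J^2(1+\Lambda+\|c\|+|c_1|).$$

In $B_1$ both contributions to the coefficient of $c_1$ are negative, and the first has modulus at least $2\hat\rho(1)\tau_0/(\pi\phi)$. Hence, with an absolute constant $C_0$,

$$|c_1|\tau_0\le C_0\phi\,\big(1+\|c\|+\tau_0\Lambda+g/\ell^2\big).$$

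The ratio $\phi/\tau_0$ is constant. For small $\phi$ the same inequalities, without their inhomogeneous terms, force every $c_j$ to vanish, so the system is invertible. Its solution has $\|c\|=o(1)$ and $|c_1|\tau_0\le2C_0\phi$. The term in $c_1$ is then at most $1/(4K_1\tau)$ in modulus. Consequently, on $[\tau_0,4]$,

$$\tfrac12\le\frac{n(\tau)}{1+(K_1\tau)^{-m}}\le\tfrac32 . \tag{12}$$

For $|j|>J$ we have $|B_j|\beta^j\le C\Lambda4^{-|j|}$, because $\beta\tau_0\le1/8$ and $\beta\ge1$. Since $N\Lambda4^{-J}\to0$,

$$2N\,\mathrm{Re}\int_{\tau_0}^4\Gamma(\zeta\tau)n\frac{d\tau}\tau=2N\hat\rho(0)-g\beta+H(\beta)+o(1), \tag{13}$$

where $H=2N\hat\rho(m)\cos(m\phi)(\beta/K_1)^m$. This satisfies $0\le H\le2N\hat\rho(0)(2\beta/K_1)^m$. As $m$ is proportional to $\ell$, there is $c_*>0$, depending only on $\eta_1$, such that $2c_*<C_2$ and $H=o(1)$ for $\beta\le2c_*/\phi$.

The term $-g\beta$ in (13) undoes the decay in the gaps at large $k$. A further correction, independent of $\phi$, is needed at moderate $k$. Define

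$$\psi_0(\beta)=g(\beta-\kappa)+\ln\frac{\kappa\beta}{\kappa\beta-i}.$$

This tends to zero at infinity, and is continuous except at $k=1$, where its real part tends to $-\infty$. Choose a continuous $\psi$ which equals $\psi_0$ for $|k-1|\ge\eta$ and has $\mathrm{Re}\,\psi\ge\mathrm{Re}\,\psi_0$ everywhere.

For real polynomials $p$ with $p(0)=0$ and $\int_0^4p\,d\tau=0$, put

$$G_p(\zeta)=\int_0^4\Gamma(\zeta\tau)p(\tau)\frac{d\tau}\tau .$$

Only $\Gamma_0$ contributes, so $G_p(\beta e^{i\phi})\to G_p(\beta)$ uniformly for $\beta\ge1$. The real parts of the $G_p(\beta)$ are dense among real continuous functions on $[1,\infty)$ vanishing at infinity, and so are the imaginary parts.

To see this, suppose a finite real measure $\xi$ annihilates the real parts. Then $\int\rho(\beta\tau)\,d\xi(\beta)$ is a multiple of $\tau$ on $[0,4]$. It vanishes for $\tau\ge1$, hence identically. Integration against $\tau^{l-1}$ gives $\hat\rho(-l)\int\beta^{-l}d\xi=0$ for all $l\ge1$, so $\xi=0$. If $\xi$ annihilates the imaginary parts, then $\int\mathrm{Im}\,\Gamma_0(\beta\tau)\,d\xi$ is a multiple of $\tau$. Its Laurent series for $\tau>1$ gives $\int\beta^{-l}d\xi=0$ for all odd $l\ge1$, and again $\xi=0$.

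Now $G_{p+\tilde p}+\overline{G_{p-\tilde p}}=2\,\mathrm{Re}\,G_p+2i\,\mathrm{Im}\,G_{\tilde p}$. We can therefore fix $p_1,p_2$ such that

$$\big|G_{p_1}(\zeta)+\overline{G_{p_2}(\zeta)}-\psi(\beta)\big|\le\eta_1+o(1). \tag{14}$$

Give half $i$ the density $\mathcal N=Nn+p_i$, regarded as a function of $y=\ln\tau$. By (12), $N/3\le\mathcal N\le CN\Lambda$. It is a sum of exponentials with exponents $O(\ell)$, whose moduli add up to at most $C\mathcal N$. Thus, for complex $|\Delta y|\le1/\ell$,

$$\mathcal N(y+\Delta y)=\mathcal N(y)\big(1+O(\ell|\Delta y|)\big). \tag{15}$$

Let $Q$ be the integer part of $\int_{\ln\tau_0}^{\ln4}\mathcal N\,dy$. Define $y(\nu)$ by $dy/d\nu=1/\mathcal N$ and $y(Q)=\ln4$. The cell sizes are $\tau_q=\exp y(q-\frac12)$ for $q=1,\dots,Q$. Write $\Gamma_q,Z_q$ for the values of (8) at $x_q=\zeta\tau_q$.

The sum $\sum\Gamma_q$ is the midpoint rule for $\int\Gamma\,d\nu$. By (9), (15) and the square-root behaviour at the band edges, its error is at most

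$$\frac CN\int\big(|\partial_y^2\Gamma|+\ell|\partial_y\Gamma|\big)dy\le\frac{C\ell}N\big(\beta+\phi^{-1/2}\big)\le\frac C\ell .$$

The fraction of a cell omitted at $\tau_0$ contributes $O(\beta\tau_0)=O(\eta_1)$. The part of $G_{p_i}$ from $\tau<\tau_0$ is $o(1)$. Let $F$ be the sum of the $\Gamma_q$ of the first half and the $\bar\Gamma_q$ of the second. The imaginary parts of the terms $Nn$ cancel, and (13) and (14) give

$$F=2N\hat\rho(0)-g\beta+H+\psi+O(\eta_1)+o(1). \tag{16}$$

It remains to account for reflections between cells. At the faces of cell $q$ write $u=Z_q^{-1/2}(u_++u_-)$ and $w=iZ_q^{1/2}(u_+-u_-)$. The matrix carrying $(u_+,u_-)$ from the end of the first half back to its entrance is $e^{\sum\Gamma_q}U$, where

$$U=P_1S_1P_2\cdots S_{Q-1}P_Q,\qquad P_q=\begin{pmatrix}1&0\\0&e^{-2\Gamma_q}\end{pmatrix},\qquad S_q=\begin{pmatrix}\cosh h_q&\sinh h_q\\\sinh h_q&\cosh h_q\end{pmatrix},$$

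and $h_q=\frac12\ln(Z_q/Z_{q+1})$. I claim that

$$U=\mathrm{diag}(1,0)+o(1). \tag{17}$$

Put $\gamma_q=\mathrm{Re}\,\Gamma_q$. Suppose that along some run of cells $|h_q|\le\chi\min(1,\gamma_q,\gamma_{q+1})$, and that $\chi(1+\Sigma)$ is small, where $\Sigma=\sum|h_q|$. Expand the product $V$ over this run in its off-diagonal elements, as in the Bremmer series [13]. An excursion into the second component between junctions $i$ and $q$ has weight at most

$$C|h_ih_q|\exp(-2\gamma_{i+1}-\dots-2\gamma_q).$$

Since $2\gamma e^{-2\gamma}\le1-e^{-2\gamma}$, the sum over either endpoint telescopes and supplies a factor $O(\chi)$. Summing over any number of excursions gives

$$V_{11}=1+O(\chi\Sigma),\qquad V_{12},V_{21}=O(\chi),\qquad\det V=e^{-2\sum\Gamma_q}. \tag{18}$$

The hypothesis fails near the band edges, which are turning points. I avoid them by a discrete version of the complex detour familiar from WKB theory. Replace $y(q-\frac12)$ by $y(q-\frac12+\theta)$, with $\theta$ in the rectangle

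$$|\mathrm{Re}\,\theta|\le\ell^{3/2},\qquad-\ell^{3/2}\le\mathrm{Im}\,\theta\le\Theta+\ell^{3/2},\qquad\Theta=N\phi^{1/4}.$$

By (15), $y$ continues analytically and moves by $O(\phi^{1/4})$. Moreover $\arg x_q=\phi+(1+o(1))\,\mathrm{Im}\,\theta/\mathcal N\ge\phi/2$. The steps in $\ln x_q$ have small argument and are $O(1/N)$, and

$$\left|\frac{d\ln Z}{d\ln x}\right|=\frac{3|x|^2}{|4x^2-1|\,|x^2-1|}. \tag{19}$$

Integrating (19) gives $\Sigma\le C\ell$ for the whole half. Every partial product therefore has norm at most $e^\Sigma\le\phi^{-C}$.

Consider the two outer runs, $\beta\tau_q\le1/4$ and $\beta\tau_q\ge2$. There (19) and $\gamma_q\ge c\phi|x_q|$ give (18) with $\Sigma\le C$ and $\chi=C/(N\phi)=C/\ell^2$. Each run has $\sum\gamma_q\ge cN\phi=c\ell^2$. Its determinant is thus $O(\phi^\infty)$, meaning smaller than every power of $\phi$, and its matrix has rank one to that accuracy. Multiplying the two outer runs and the middle part, and writing $f(\theta)=U_{11}$, we obtain

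$$U=f(\theta)\begin{pmatrix}1\\O(\ell^{-2})\end{pmatrix}\begin{pmatrix}1&O(\ell^{-2})\end{pmatrix}+O(\phi^\infty). \tag{20}$$

At $\theta=i\Theta$ all cells have $\arg x_q\ge c\phi^{1/4}/\Lambda\ge c\phi^{0.35}$. Then (18) applies to the whole half with $\chi=C/(N\phi^{0.7})\le C\phi^{0.3}$, and $f(i\Theta)=1+o(1)$.

To bring this back to $\theta=0$, observe that $f$ is nearly periodic. We have $U(\theta)=P_1S_1V$ and $U(\theta+1)=VS_QP_{Q+1}$ with the same $V$, which also has the form (20). Since $h_1$ and $h_Q$ are $O(1/N)$,

$$|f(\theta+1)-f(\theta)|\le C|f(\theta)|/N+O(\phi^\infty). \tag{21}$$

Now use

$$f'(\theta)=\frac1{2\pi i}\oint f(\theta+\vartheta)\frac{\pi^2\,d\vartheta}{\sin^2\pi\vartheta}$$

around the boundary of $|\mathrm{Re}\,\vartheta|\le\frac12$, $|\mathrm{Im}\,\vartheta|\le\ell^{5/4}$. The horizontal sides contribute $O(\phi^\infty)$. The vertical sides combine into the difference (21), weighted by $\mathrm{sech}^2(\pi\,\mathrm{Im}\,\vartheta)$.

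Suppose $|f|\le b$ on a rectangle, with $b\ge1$. On the rectangle reduced by $\ell^{5/4}$ on each side we then have $|f'|\le Cb/N$, and so $|f-f(i\Theta)|\le C\phi^{1/4}b$. Starting from $b=\phi^{-C}$, a bounded number of repetitions gives $f(0)=1+o(1)$. With (20) this proves (17).

The second half obeys the same estimate, since reversing the cells transposes $U$ and changes the signs of the $h_q$. At the central junction $|x|\ge3$, where $Z$ is nearly real, so the junction matrix is the identity up to $o(1)$. The whole lens therefore has matrix $e^F[\mathrm{diag}(1,0)+o(1)]$.

At both outer faces $Z=1+O(\eta_1)$. Also $|\kappa|\le\beta\le|\kappa-i\beta|$, so matching to vacuum does not magnify the relative errors. Using $\beta^2-\kappa^2=2$, we find $t=2\kappa/W$ with

$$W=\frac{i(\kappa-i\beta)^2}{2\beta}\,e^{F+O(\eta_1)+o(1)}=\left(\kappa-\frac i\beta\right)e^{F+O(\eta_1)+o(1)} .$$

Setting $A=2e^{-2N\hat\rho(0)}$ and inserting (16) gives

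$$T/A=\exp\big[\psi_0-\psi-H+O(\eta_1)+o(1)\big]. \tag{22}$$

Finally replace (7) by isotropic layers. Put $\delta'=\phi/7$. Mix permittivities of modulus $5$ and $1/5$ in equal proportions, with mean phase factors

$$X=\frac{2}{24.96}\left(\frac{5e^{i\phi}}Y+\frac{Ye^{-i\phi}}5\right),\qquad X'=-\frac2{24.96}\left(5Ye^{-i\phi}+\frac{e^{i\phi}}{5Y}\right).$$

Then $\langle\varepsilon\rangle=\frac12(5X+X'/5)=\varepsilon_\parallel$ and $\langle1/\varepsilon\rangle=\frac12(\bar X/5+5\bar X')=1/\varepsilon_\perp$. Both $X$ and $X'$ have modulus below $0.81$, and imaginary part between $\frac16\sin\phi$ and $\sin\phi$. For small $\phi$ they are therefore averages of $e^{i\delta'}$, $i$ and $-e^{-i\delta'}$. Mix $\mu$ independently in the same way, with $Y$ inverted, and apply $\varepsilon\to-\bar\varepsilon$, $\mu\to-\bar\mu$ in the second half.

As the lamination is refined, the coefficients of (1) converge weakly, and the transfer matrix converges uniformly for $\beta\le K_2$. Since $W$ has no zero there, (22) holds for a sufficiently fine, finite $\delta'$-stack.

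By (12) the thickness of this stack lies between two absolute multiples of $N$. For $\beta\ge K_2$, inequality (6) with $M=5$ and loss angle $\delta'$ gives $|T|\le C\phi^{-1}\exp(-c'C_2N)$, with $c'$ absolute. Choose $C_2$ so that $c'C_2\ge2\hat\rho(0)+1$. Then $|T|\le A$ in this range for small $\phi$.

Choose $\eta_1$ to be a small enough multiple of $\eta$. In (22), $\mathrm{Re}(\psi_0-\psi)\le0$ and $H\ge0$, so the second condition of (2) holds everywhere. For $k\le c_*/\phi$ and $|k-1|\ge\eta$ we have $\psi=\psi_0$ and $H=o(1)$, which gives the first condition. Given $K$, take $\phi=c_*/K$. Then $\delta'\ge\delta$ whenever $K\le c_*/(7\delta)$, and $N=O(K\ln^2K)$ gives (5). The theorem is proved.

In conclusion, at any fixed working distance the best resolution of a $\delta$-stack satisfies, as $\delta\to0$,

$$(1+o(1))\,\frac{\delta\lambda}{2M}\le\Delta\le\frac{\delta\lambda}{c(\eta)} . \tag{23}$$

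The dependence on absorption is linear rather than logarithmic, and the constants do not involve the working distance. Setting $A=1$ in (4) recovers the logarithm of [3], which is thus a limit on images of undiminished brightness. Once $Kg$ exceeds twice $\ln(2/\sigma)$, (4) and (5) show that both the attenuation exponent and the thickness of the present lens are within a factor $O(\ln^2(K/k_0))$ of the least possible.

The lens is thick and exponentially dim, so it offers no advantage against noise added at the detector. The result establishes the limit for ideal, laterally uniform stacks at one frequency. I have not optimised its constants or examined fabrication tolerances.

[1] N. Garcia and M. Nieto-Vesperinas, Phys. Rev. Lett. **88**, 207403 (2002).

[2] J. B. Pendry, Phys. Rev. Lett. **85**, 3966 (2000).

[3] J. B. Pendry, Phys. Rev. Lett. **91**, 099701 (2003).

[4] D. R. Smith et al., Appl. Phys. Lett. **82**, 1506 (2003); R. Merlin, Appl. Phys. Lett. **84**, 1290 (2004); V. A. Podolskiy and E. E. Narimanov, Opt. Lett. **30**, 75 (2005); V. A. Podolskiy, N. A. Kuhta and G. W. Milton, arXiv:physics/0509067.

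[5] S. A. Ramakrishna, J. B. Pendry, M. C. K. Wiltshire and W. J. Stewart, J. Mod. Opt. **50**, 1419 (2003); P. A. Belov and Y. Hao, Phys. Rev. B **73**, 113110 (2006).

[6] A. Archambault, M. Besbes and J.-J. Greffet, Phys. Rev. Lett. **109**, 097405 (2012); F. Guan et al., Science **381**, 766 (2023).

[7] W. Adams et al., arXiv:1607.07464; A. Ghoshroy et al., arXiv:1710.07166 and arXiv:1801.03001. Spatial filtering by hyperbolic media goes back to D. Schurig and D. R. Smith, Appl. Phys. Lett. **82**, 2215 (2003).

[8] R. Merlin, Science **317**, 927 (2007); A. Y. Piggott, L. Su, J. Petykiewicz and J. Vučković, arXiv:2001.00237.

[9] H. Cang and Y. Wang, arXiv:2612.13888. The rotation of the complex power goes back to A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. **35**, 127 (1994).

[10] R. Szipőcs, K. Ferencz, C. Spielmann and F. Krausz, Opt. Lett. **19**, 201 (1994).

[11] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Chap. 23.

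[12] J. B. Pendry and S. A. Ramakrishna, J. Phys.: Condens. Matter **15**, 6345 (2003).

[13] H. Bremmer, Commun. Pure Appl. Math. **4**, 105 (1951).
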